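\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Critical Couplings and Exact Reflection Bounds\\ in the Quantum Dilaton-Inflaton Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Closed and flat quantum universes containing a dilaton and a massive inflaton are studied analytically for all values of the coupling constant $b$. A closed universe that emerges from the barrier at rest can undergo long inflation if and only if $b<1$. Two-sided bounds on the tunneling exponent show that it vanishes as $b$ approaches this value. In the flat model the critical coupling is $\sqrt3$, and above it the greatest possible growth of $aH$ is found exactly. Reflection in the flat model is treated without a semiclassical approximation, on any bounded rectangle of field space. The reflection operator is a contraction placed between two thermal factors that do not depend on the potential, and the momentum-averaged reflectivity vanishes for every $b$.
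\end{abstract}

\tableofcontents

\section{Introduction}

Extended inflation \cite{La} places an inflaton in Jordan-Brans-Dicke gravity. Its simplest version conflicts with the observational limit on the Brans-Dicke parameter. Holman, Kolb and Wang \cite{HKW} avoided the conflict by letting the dilaton couple differently to the inflaton and to visible matter, as in the theory of Damour, Gibbons and Gundlach \cite{DGG}. In the Einstein frame the result is a two-field model with one coupling constant $b$ (see also Ref.~\cite{Bousso}).

Folomeev \cite{Fol} studied the Wheeler-DeWitt equation of this model by the method of characteristics \cite{Gur}. From numerical solutions for a few values of $b$ he concluded that inflation after the quantum stage requires a sufficiently small coupling. He also estimated the barrier permeability $D$ of the closed model and the reflectivity $R$ of the flat one. Both estimates grow with $b$, which suggested a compromise in the choice of $b$. No critical coupling was determined, and the errors in $D$ and $R$ were not controlled.

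Several related problems are better understood. For one field with an exponential potential, power-law inflation exists for $b<\sqrt3$ in our normalization \cite{LM}, and the phase plane with spatial curvature was described by Halliwell \cite{Hal}. Two-field models of the present type have been solved in the slow-roll approximation \cite{BM}. For axion-dilaton systems there are analyses of fixed points \cite{RT,GO} and analytic bounds valid at late times \cite{STT}. The real under-barrier solutions used below are two-field versions of the ``gondola'' instantons of Bousso and Linde \cite{BL}. These authors also found numerically that the action of a singular instanton can change sign where the potential is steep. The exact reflectivity of a flat universe is known for a constant potential \cite{HM,Camp}, when the variables separate. Recent work treats Wheeler-DeWitt scattering on particular potentials \cite{LFM}, and general bounds on reflection are available for one-dimensional equations \cite{BV}.

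The purpose of this paper is to replace the qualitative conclusions of Ref.~\cite{Fol} by sharp ones. We show that the closed model has its own critical coupling $b=1$, well inside the range where power-law inflation exists. Our bounds on inflation require neither slow roll nor a late-time limit, and the upper bounds hold for any non-negative inflaton potential. We also extend the thermal reflection law of Ref.~\cite{HM}, as an operator bound, to potentials for which the variables do not separate.

Section 2 fixes the equation and the notation, and Section 3 formulates the problem. In Section 4 the critical couplings are derived from the characteristic equations. Section 5 deals with the probabilities of tunneling and reflection.

\section{Wheeler-DeWitt equation}

We work in the Einstein frame with $8\pi G=c=\hbar=1$, and use the rescaled fields and coupling of Eq.~(2.10) of Ref.~\cite{Fol}. The Lagrangian is
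\begin{equation}
\mathcal L=3\sqrt{-g}\left[-\tfrac16R+(\partial\phi)^2+e^{b\phi}(\partial\sigma)^2-V\right],
\qquad V=e^{2b\phi}U(\sigma).
\end{equation}
The canonical dilaton is $\sqrt6\,\phi$, and its coupling is $b/\sqrt6$. We take $b>0$, since the sign can be absorbed in $\phi$. The model of Ref.~\cite{Fol} has $U=m^2\sigma^2$; we call it the massive model. Some results hold for every twice continuously differentiable $U\ge0$.

For a Friedmann metric with compact sections of curvature $k=1$ or $k=0$, the Lagrange function in proper time is
\begin{equation}
L=\frac v2\left[ka-a\dot a^2+a^3(T-V)\right],\qquad
T=\dot\phi^2+T_\sigma,\qquad T_\sigma=e^{b\phi}\dot\sigma^2 .
\label{L}
\end{equation}
Here $v$ is six times the comoving volume, so $v=12\pi^2$ for the sphere. With $\alpha=\ln a$ and the factor ordering of Ref.~\cite{Fol}, quantization gives
\begin{equation}
\partial_\alpha^2\Psi+A^2\Psi-a^2W\Psi=0,
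\label{WD}
\end{equation}
where
\begin{equation}
A^2=-\partial_\phi^2-e^{-b\phi}\partial_\sigma^2,\qquad W=v^2a^2(k-a^2V).
\end{equation}
Ref.~\cite{Fol} writes the same equation for $a^{1/2}\Psi$, which adds the term $-1/(4a^2)$ to $W$.

In the massive model we take $\sigma>0$ initially and define
\begin{equation}
\chi=e^{b\phi/2}\sigma,\qquad
\gamma=\tfrac12|\nabla\ln V|=\sqrt{b^2+\chi^{-2}},\qquad
r=\frac2b\,{\rm arsinh}\frac{b\chi}{2}.
\end{equation}
Gradients refer to the field metric $d\phi^2+e^{b\phi}d\sigma^2$. Since $|\nabla\chi|^2=1+b^2\chi^2/4$, we have $|\nabla r|=1$. Along any path, therefore,
\begin{equation}
|\dot V|\le2\gamma V\sqrt T,\qquad |\dot r|\le\sqrt T .
\label{grad}
\end{equation}

\section{Problem statement}

In the semiclassical approximation Eq.~(\ref{WD}) becomes a Hamilton-Jacobi equation. Its characteristics are the zero-energy trajectories of (\ref{L}), in real time for $\Psi=e^{-iS}$ and in imaginary time for $\Psi=e^{-S}$.

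In the closed model a real solution of one kind can be joined to a real solution of the other only where all velocities vanish \cite{GH}. The exit from the barrier is thus a rest point,
\begin{equation}
\dot a=\dot\phi=\dot\sigma=0,\qquad a_1^2V_1=1,
\label{rest}
\end{equation}
where the subscript $1$ marks values at that point. This condition is stronger than the condition $W=0$ of Ref.~\cite{Fol}, which leaves imaginary field velocities at the exit. Accordingly we label the characteristics by their exit data, not by their entrance momenta. As $V_1=m^2e^{b\phi_1}\chi_1^2$, the values $V_1$ and $\chi_1$ can be chosen independently. We use the tunneling prescription $D=e^{-2S}$ and do not consider prefactors or complex characteristics.

Inflation is measured by the number $N$ of e-folds of accelerated expansion and by the growth of $aH=\dot a$. It is the latter that solves the flatness and horizon problems. We say that long inflation is possible for a given $b$ if suitable data make $aH$ arbitrarily large (closed model), or make it grow by an arbitrarily large factor (flat model).

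The flat model has no barrier. There we allow arbitrary expanding data, so that the upper bounds apply whatever the quantum stage produces. Its reflectivity will be obtained from Eq.~(\ref{WD}) itself.

\section{Analysis of the characteristics}

In real time, with $\rho=T+V$, the characteristics obey
\begin{equation}
\begin{gathered}
H^2+\frac k{a^2}=\rho,\qquad \frac{\ddot a}a=V-2T,\\
\ddot\phi+3H\dot\phi=-b\left(V-\tfrac12T_\sigma\right),\qquad
\frac d{dt}\left(a^3e^{b\phi}\dot\sigma\right)=-\tfrac12a^3\partial_\sigma V .
\end{gathered}
\label{eom}
\end{equation}
In particular $\dot\rho=-6HT$.

\subsection*{Closed model}

We begin with $b\ge1$ and an arbitrary $U$. Put $y=-H-\dot\phi/b$. Since $\dot H+3H^2=V-2T+2H^2$, the potential cancels from the equation for $y$:
\[
\dot y+3Hy=\tfrac32T_\sigma+2\dot\phi^2-2H^2 .
\]
Using $\dot\phi^2/b^2-H^2=y(H-\dot\phi/b)$, we can write this as
\begin{equation}
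\frac d{dt}\left(ae^{2\phi/b}y\right)
=ae^{2\phi/b}\left[\tfrac32T_\sigma+2\left(1-b^{-2}\right)\dot\phi^2\right]\ge0 .
\label{mono}
\end{equation}
At the exit $y=0$, so $-\dot\phi\ge bH$ at all later times.

Now consider a moment at which $\dot a>0$ and $\ddot a\ge0$. Then $V\ge2T$, and
\[
H^2+a^{-2}=\rho\ge3T\ge3b^2H^2 ,
\]
which means $\dot a^2\le1/(3b^2-1)$. Thus $\dot a$ starts from zero and decreases whenever it exceeds $(3b^2-1)^{-1/2}$. This gives the following result.

\medskip\noindent
{\it For $b\ge1$, any $U$ and any exit point (\ref{rest}), the whole subsequent evolution satisfies}
\begin{equation}
aH\le\frac1{\sqrt{3b^2-1}} .
\label{nogo}
\end{equation}
{\it Equivalently, the density parameter $\Omega=\rho/H^2$ is at least $3b^2$ whenever the universe expands.}
\medskip

The constant is optimal at $b=1$. For constant $U$, which is a soluble case \cite{GHM}, one has $y\equiv0$ and $\dot a^2=\frac12(1-a_1^4/a^4)$.

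We turn to the massive model with $b<1$. Introduce
\[
s=\sqrt{T/\rho},\qquad h=H/\sqrt\rho,\qquad d\tau=\sqrt\rho\,dt,
\]
so that $dN=h\,d\tau$. In this section a prime denotes $d/d\tau$. The function $s$ is locally Lipschitz, and Eqs.~(\ref{eom}) and (\ref{grad}) give, almost everywhere,
\begin{equation}
s'\le(\gamma-3hs)(1-s^2),\qquad h'=(1-h^2)(1-3s^2).
\label{sh}
\end{equation}
At the exit, $\tau=0$, we have $s=h=0$.

Suppose that $\gamma\le g<1$ on an interval starting at $\tau=0$. Then
\[
(s-gh)'\le(g-3hs)(1-s^2)-g(1-h^2)(1-3s^2).
\]
On the line $s=gh$ the polynomial on the right equals $-2g(1-g^2)h^2\le0$. Hence $(s-gh)'\le{\rm const}\cdot|s-gh|$, and Gronwall's inequality gives $s\le gh$. Substituting this in (\ref{sh}) gives $s'\le(g-3s^2/g)(1-s^2)$. Therefore, on this interval,
\begin{equation}
s\le\frac g{\sqrt3},\qquad h\ge\tanh\left[(1-g^2)\tau\right],\qquad
\int(1-h)\,d\tau\le\frac{\ln2}{1-g^2}.
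\label{trap}
\end{equation}
The expansion is accelerated there, because $\ddot a/a=\rho(1-3s^2)>0$.

It remains to estimate the length of the interval. Fix $g\in(b,1)$ and let $\chi_1>\chi_g=(g^2-b^2)^{-1/2}$. Regard $\gamma$ as a decreasing function of $r$ and put
\[
\Gamma(\tau)=\gamma\Big(r_1-\int_0^\tau s\,d\tau\Big).
\]
This function does not decrease, and $\gamma\le\Gamma$ by (\ref{grad}). If it never reaches $g$, then (\ref{trap}) holds for all $\tau$ and $N$ is infinite. Otherwise let $\tau_*$ be the first moment at which $\Gamma=g$. Applying (\ref{trap}) on $[0,\tau]$ with $\Gamma(\tau)$ in place of $g$ shows that $s\le\Gamma/\sqrt3$ for $\tau\le\tau_*$.

By (\ref{sh}), $({\rm artanh}\,s)'+3hs\le\Gamma$. We divide by $\Gamma$ and integrate up to $\tau_*$. The first term contributes a non-negative amount, as integration by parts with $s(0)=0$ and $\Gamma'\ge0$ shows. Hence $3\int hs\,\Gamma^{-1}d\tau\le\tau_*$, and
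\begin{equation}
J\equiv3\int_0^{\tau_*}\frac{s\,d\tau}{\Gamma}
\le\tau_*+\sqrt3\int_0^{\tau_*}(1-h)\,d\tau
=N+(1+\sqrt3)\int_0^{\tau_*}(1-h)\,d\tau .
\label{Jineq}
\end{equation}
The integral $J=3\int dr/\gamma$ is elementary:
\begin{equation}
J=\frac6{b^2}\left[\ln\left(\sqrt{1+b^2\chi^2}+\sqrt{4+b^2\chi^2}\right)\right]_{\chi_g}^{\chi_1}.
\label{J}
\end{equation}
Finally, $(1+\sqrt3)\ln2<2$ and $(\ln a\sqrt\rho)'=h(1-3s^2)\ge(1-g^2)h$. We obtain the converse of (\ref{nogo}).

\medskip\noindent
{\it In the massive model with $b<g<1$ and $\chi_1>\chi_g$, the exit is followed by $N$ e-folds of uninterrupted acceleration, with}
\begin{equation}
N\ge J-\frac2{1-g^2},\qquad \sqrt{1+(aH)^2}\ge e^{(1-g^2)N}\quad\text{\it at their end.}
\label{Nclosed}
\end{equation}
{\it Since $J\to\infty$ as $\chi_1\to\infty$, long inflation after tunneling is possible if and only if $b<1$.}
\medskip

For large $\chi_1$ the bound has the same leading term, $6b^{-2}\ln\chi_1$, as the slow-roll estimate $3b^{-2}\ln(1+b^2\chi_1^2/2)$.

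The critical value has a geometric meaning. The surface $a^2V=1$ is spacelike in minisuperspace where $\gamma<1$, a distinction familiar from one-field quantum cosmology \cite{HP}. For $b\ge1$ it has no spacelike part.

\subsection*{Flat model}

For an expanding flat universe $h=1$ and $\tau=N$. Let $b<g<\sqrt3$, and let the fields of the massive model start at rest with $\chi_1>\chi_g$. The first inequality in (\ref{sh}) gives $s\le g/3<1/\sqrt3$ up to $\tau_*$. The argument leading to (\ref{Jineq}), now with $h=1$, gives
\begin{equation}
N\ge J,\qquad \Delta\ln(aH)\ge\left(1-g^2/3\right)J .
\label{Nflat}
\end{equation}

Now let $b\ge\sqrt3$, with arbitrary $U$ and arbitrary expanding data. In terms of
\[
x=-\dot\phi/H,\qquad u=e^{b\phi/2}\dot\sigma/H,\qquad w=V/H^2=1-x^2-u^2,
\]
Eqs.~(\ref{eom}) give
\begin{equation}
x'=(b-3x)w-\tfrac12bu^2,\qquad (\ln aH)'=1-3x^2-3u^2 .
\end{equation}
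Define a non-decreasing Lipschitz function $F(x)$ by
\[
\frac{dF}{dx}=\frac{c(x)}{1-x^2},\qquad c(x)=\frac{1-3x^2}{b-3x}\qquad\text{for }|x|<1/\sqrt3,
\]
with $dF/dx=0$ outside this interval. Inside the interval, direct substitution gives
\begin{equation}
\left[F(x)-\ln aH\right]'=\frac{u^2}{1-x^2}\left(2-\frac{b\,c(x)}2\right).
\label{lyap}
\end{equation}
This is non-negative, because $bc=(1-3x^2)/(1-3x/b)\le1+\sqrt3|x|\le2$. Outside the interval $(\ln aH)'\le0$. So $F-\ln aH$ never decreases, and the growth of $\ln aH$ cannot exceed the total variation of $F$.

This limit is approached in the massive model. With $\zeta=1/\chi$ the remaining equations are
\[
u'=\left(\tfrac12bx-3w\right)u-w\zeta,\qquad \zeta'=\tfrac12bx\zeta-u\zeta^2 .
\]
On the invariant set $u=\zeta=0$ the right side of (\ref{lyap}) vanishes, and $x$ increases through the whole interval $|x|<1/\sqrt3$. Solutions with large $\chi$ approximate this trajectory on any finite range of $N$. The conclusion is as follows.

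\medskip\noindent
{\it For $b\ge\sqrt3$, any $U$, any expanding flat solution and any times $t_i<t_f$,}
\begin{equation}
\ln\frac{(aH)_f}{(aH)_i}\le E(b)=\int_{-1/\sqrt3}^{1/\sqrt3}\frac{(1-3x^2)\,dx}{(b-3x)(1-x^2)}
\le E(\sqrt3)=\frac{\ln(2+\sqrt3)}{\sqrt3}.
\label{E}
\end{equation}
{\it In the massive model $E(b)$ is the exact supremum, and long inflation is possible if and only if $b<\sqrt3$.}
\medskip

Thus for $b\ge\sqrt3$ the quantity $aH$ never grows by more than a factor $2.14$, however many separate periods of acceleration occur. In the range $1\le b<\sqrt3$ the model has long inflationary solutions, but a closed universe created at rest cannot reach them.

\section{Probabilities of tunneling and reflection}

\subsection*{Closed model}

Consider the massive model, and let $t\ge0$ now be imaginary time, counted backward from the exit (\ref{rest}). The characteristic obeys
\begin{equation}
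\begin{gathered}
\dot a^2=1+a^2(T-V),\qquad \ddot a=-a(V+2T),\\
\frac d{dt}\left(a^3\dot\phi\right)=ba^3\left(V+\tfrac12T_\sigma\right),\qquad
\frac d{dt}\left(a^3e^{b\phi}\dot\sigma\right)=\frac{a^3V}\sigma .
\end{gathered}
\label{eucl}
\end{equation}
Hence $a$ is concave and decreasing, while $\phi$ and $\sigma$ increase. In particular $V\ge V_1$ and $\gamma\le\gamma_1$.

The Hamilton-Jacobi equation gives $dS/da=W/\partial_aS$ along the characteristic, with $\partial_aS=va|\dot a|$. We rescale $a$ and $t$ so that $a_1=V_1=1$. The action is then
\begin{equation}
S=\frac v{V_1}\,\Sigma,\qquad \Sigma=\int_0^ta(1-Z)\,dt,\qquad Z=a^2V .
\end{equation}
Introduce also
\[
P=-a^2\dot a,\qquad Q=a^3\sqrt T,\qquad I=\int_0^ta^3V\,dt .
\]
Eqs.~(\ref{eucl}) give $\dot P=3a^3V-2a$ and $a^3\dot\phi\ge bI$. Together with (\ref{grad}) they give $dQ^2/dt=a^6\dot V\le2\gamma_1Q\dot I$. Therefore
\begin{equation}
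P^2=Q^2+a^4(1-Z),\qquad P=I-2\Sigma,\qquad bI\le Q\le\gamma_1I .
\label{PQ}
\end{equation}

Suppose first that $\gamma_1<1$. By (\ref{grad}),
\[
\frac12\frac{d\ln Z}{dt}\le\frac{\gamma_1Q-P}{a^3}.
\]
The right side is negative for small $t>0$, where $P$ and $I$ both equal $t+O(t^2)$. It stays negative as long as $Z\le1$, since then $P\ge Q$. So $Z<1$ for all $t>0$, and the characteristic lies under the barrier.

The bounds $V\le a^{-2}$ and $Q\le\gamma_1I$ allow the solution to be continued while $a>0$. By concavity it reaches $a=0$ in finite time. There $P=Q$, and (\ref{PQ}) gives, for the final values,
\begin{equation}
(1-\gamma_1)I\le2\Sigma\le(1-b)I .
\label{SI}
\end{equation}

To bound $I$ from below, note that $P\le I$ and $dI=a^5V|da|/P$. Hence $I\,dI\ge a^5|da|$, and the final value satisfies $I\ge1/\sqrt3$. For an upper bound, the equation for $\ddot a$ and the inequality $Z\le1$ give
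\[
\dot a^2\ge\mathcal E(a)\equiv2\int_a^1\tilde aV\,d\tilde a,\qquad \mathcal E(a)\le-2\ln a .
\]
Integrating by parts,
\[
I\le\int_0^1\frac{a^3V\,da}{\sqrt{\mathcal E}}=\int_0^12a\sqrt{\mathcal E}\,da
\le\int_0^12a\sqrt{-2\ln a}\,da=\frac{\sqrt\pi}2 .
\]

Suppose next that $b\ge1$. Put $\nu=e^{b\phi/2}\dot\sigma\ge0$ and
\[
\eta=\frac12\frac{d\ln Z}{dt}=\frac{\dot a}a+b\dot\phi+\frac\nu\chi .
\]
At any zero of $\eta$, Eqs.~(\ref{eucl}) give
\[
\dot\eta=(\gamma^2-1)V+2(b^2-1)\dot\phi^2+\frac{3b\dot\phi\nu}\chi
+\left(\frac1{\chi^2}+\frac{b^2}2-2\right)\nu^2 .
\]
They also give $\frac d{dt}[a^3(\dot\phi-b\chi\nu/2)]=ba^3V/2$, so that $\dot\phi\ge b\chi\nu/2$. At any zero of $\eta$, then,
\[
\dot\eta\ge(\gamma^2-1)V+2(b^2-1)T>0 .
\]
Since $\eta(0)=0$, it follows that $\eta>0$ and $Z>1$ for all $t>0$. We collect the two cases.

\medskip\noindent
{\it If $\gamma_1=(b^2+\chi_1^{-2})^{1/2}<1$, the exit point is joined to $a=0$ by a characteristic lying under the barrier, and the exponent of $D=e^{-2S}$ satisfies}
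\begin{equation}
\frac{1-\gamma_1}{\sqrt3}\,\frac v{V_1}\;\le\;2S\;\le\;\frac{\sqrt\pi}2\,(1-b)\,\frac v{V_1}.
\label{D}
\end{equation}
{\it If $b\ge1$, the imaginary-time characteristic through a rest point never enters the barrier region $W>0$.}
\medskip

For large $\chi_1$ both bounds are proportional to $1-b$, with coefficients $0.577$ and $0.886$. The de Sitter value $2S=2v/(3V_1)$ lies between them at $b=0$. Like the instantons of Ref.~\cite{BL}, these solutions are singular at $a=0$, and the admissibility of singular instantons has been disputed \cite{Vil}. The action is insensitive to this region: since $P\ge a^2\sqrt{1-Z}$, radii below a physical cutoff $a_0$ contribute at most $va_0^2/2$ to $S$. For the entrance radius $a_0=(2v)^{-1/2}$ of Ref.~\cite{Fol} this is $1/4$.

\subsection*{Flat model}

After a shift of $\alpha$ that absorbs $v$, Eq.~(\ref{WD}) with $k=0$ reads
\begin{equation}
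\Psi''+M\Psi=0,\qquad M=A^2+e^{6\alpha}V,
\label{flat}
\end{equation}
where a prime now denotes $\partial_\alpha$. We restrict the fields to an arbitrary bounded rectangle with Dirichlet conditions and work in $L^2(d\phi\,d\sigma)$. The operator $A$, the modulus of the field momentum, then has eigenvalues $0<A_1\le A_2\le\dots$, which tend to infinity.

We assume only that $V$ is bounded on the rectangle, positive almost everywhere, and such that for some $\kappa>0$
\begin{equation}
M^{1/2}\ge\omega(\alpha)\equiv\kappa e^{3\alpha/2}\qquad(\alpha\ge0).
\label{gap}
\end{equation}
This is evident if $V$ has a positive lower bound. In the massive model it follows from the oscillator inequality $-e^{-b\phi}\partial_\sigma^2+m^2e^{6\alpha+2b\phi}\sigma^2\ge me^{3\alpha+b\phi/2}$.

We consider solutions with $A^{1/2}\Psi$ and $A^{-1/2}\Psi'$ in $L^2$. In these variables the potential enters through the operator $e^{6\alpha}A^{-1/2}VA^{-1/2}$, whose norm is integrable at $\alpha=-\infty$. By the Dyson series, solutions correspond one-to-one to pairs $f_\pm\in L^2$ through
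\begin{equation}
\Psi\sim A^{-1/2}\left(e^{iA\alpha}f_++e^{-iA\alpha}f_-\right),\qquad\alpha\to-\infty .
\label{in}
\end{equation}
With $K=M^{1/4}$, the waves running toward larger and smaller $a$ have amplitudes
\begin{equation}
c_\pm=\tfrac12\left(K\Psi\mp iK^{-1}\Psi'\right).
\end{equation}
The conserved flux is
\begin{equation}
{\rm Im}\langle\Psi,\Psi'\rangle=\|c_+\|^2-\|c_-\|^2=\|f_+\|^2-\|f_-\|^2 .
\label{flux}
\end{equation}
A solution is called outgoing if $\|c_-\|\to0$ as $\alpha\to+\infty$. By (\ref{flux}), an outgoing solution with $f_+=0$ vanishes. We shall show that one exists for each $f_+$, so that $f_-=\mathcal Rf_+$ defines the reflection operator $\mathcal R$. The derivation has three steps.

\medskip
{\it 1. Finitely many modes.} Project Eq.~(\ref{flat}) onto the first $n$ eigenfunctions of $A$. The potential becomes a positive definite matrix $V_n=\mu^2$, which need not commute with $A$. With $z=e^{3\alpha}/3$ and $\Psi=z^{-1/2}\Phi$,
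\[
\Phi_{zz}+\left[\mu^2+z^{-2}\left(A^2/9+1/4\right)\right]\Phi=0 .
\]
The variables $\xi_\pm=\mu\Phi\mp i\Phi_z$ obey $\partial_z\xi_\pm=\pm i\mu\xi_\pm$, plus $z^{-2}$ times a constant linear function of $\xi_+$ and $\xi_-$. A relation $\xi_-=X(z)\xi_+$ is preserved if
\[
X_z=-i\mu X-iX\mu+z^{-2}q(X),
\]
where $q$ is a quadratic polynomial with constant matrix coefficients. We solve this equation in the form
\[
X(z)=-\int_0^\infty e^{i\mu l}\,\frac{q(X(z+l))}{(z+l)^2}\,e^{i\mu l}\,dl
\]
in the region $0\le\arg z\le\pi/2$, $|z|\ge z_0$. There $\int_0^\infty|z+l|^{-2}dl\le\pi/(2|z|)$. For large $z_0$ the iteration is therefore a contraction, and it gives an analytic solution $X=O(1/|z|)$.

On the resulting $n$-dimensional space of solutions, $\partial_z\xi_+=[i\mu+O(|z|^{-2})]\xi_+$. On the real axis $\xi_+$ is bounded and $\xi_-\to0$. Since $c_\pm=\frac{\sqrt3}2\mu^{-1/2}\xi_\pm+O(1/z)$ there, these solutions are outgoing. On the positive imaginary axis they decay exponentially.

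The imaginary $z$ axis is the line ${\rm Im}\,\alpha=\pi/6$. On this line the equation has the same form with $V_n$ replaced by $-V_n$. (For one mode, this is the continuation that relates timelike and spacelike Liouville reflection \cite{GS}.) The coefficients are again Hermitian, so the flux is constant along the line, and the decay shows that it is zero.

For finite $n$ the asymptotic form (\ref{in}) holds in every horizontal strip of the complex $\alpha$ plane. Evaluating the flux at ${\rm Re}\,\alpha\to-\infty$, we find
\[
\|e^{-\pi A/6}f_+\|=\|e^{\pi A/6}f_-\| .
\]
In particular $f_+$ determines the solution, and so takes every value in the $n$-dimensional space. Hence
\begin{equation}
\mathcal R_n=e^{-\pi A/6}\,\Theta_n\,e^{-\pi A/6},\qquad \Theta_n\ \text{unitary}.
\label{Rn}
\end{equation}

\medskip
{\it 2. An estimate uniform in $n$.} We stay with the projected equation, and $C$ denotes constants independent of $n$ and $\alpha$. Let $G_s$ and $G_a$ be the Hermitian and anti-Hermitian parts of $G=K'K^{-1}$. Then
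\begin{equation}
c_\pm'=\left(\pm iK^2+G_a\right)c_\pm+G_sc_\mp .
\label{cpm}
\end{equation}

We first bound $G$ and $G'$, using the resolvent formula for fractional powers \cite{Kato}. With $B_\lambda=(M+\lambda)^{-1}$,
\begin{align*}
K'&=\frac1{\sqrt2\,\pi}\int_0^\infty\lambda^{1/4}B_\lambda M'B_\lambda\,d\lambda,\\
K''&=\frac1{\sqrt2\,\pi}\int_0^\infty\lambda^{1/4}B_\lambda\left(M''-2M'B_\lambda M'\right)B_\lambda\,d\lambda .
\end{align*}
Since $0\le M'\le6M$ and $M''=6M'$, both middle factors have the form $K^2O_\lambda K^2$ with $\|O_\lambda\|\le C$. For any vector $f$ the spectral theorem gives
\[
\int_0^\infty\|K^2B_\lambda f\|^2d\lambda=\|f\|^2,\qquad
\int_0^\infty\lambda^{1/2}\|KB_\lambda f\|^2d\lambda=\frac\pi2\|f\|^2 .
\]
The Cauchy-Schwarz inequality now bounds $K'K^{-1}$ and $K''K^{-1}$. As $G'=K''K^{-1}-G^2$, we have $\|G\|+\|G'\|\le C$. Using $M'\le Ce^{6\alpha}M$ in the same argument gives also $\|G\|\le Ce^{6\alpha}$.

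Next we remove the last term of (\ref{cpm}) to leading order. For $\alpha\ge0$ let
\[
Y=\int_0^\infty e^{-lK^2}G_s\,e^{-lK^2}dl,\qquad\text{so that}\quad K^2Y+YK^2=G_s .
\]
From $\|e^{-lK^2}\|\le e^{-l\omega}$ and $\|Ke^{-lK^2}\|\le l^{-1/2}$ we get $\|Y\|\le C/\omega$ and $\|KY\|=\|YK\|\le C\omega^{-1/2}$. Because $(K^2)'=2KG_sK$, the derivative $Y'$ is given by the same integral with $G_s$ replaced by
\[
G_s'-2KG_sKY-2YKG_sK .
\]
The same bounds then give $\|Y'\|\le C/\omega$. The variables $d_\pm=c_\pm\mp iYc_\mp$ therefore satisfy
\begin{equation}
\left\|d_\pm'-\left(\pm iK^2+G_a\right)d_\pm\right\|\le\frac C\omega\left(\|c_+\|+\|c_-\|\right).
\label{dpm}
\end{equation}

Choose $\alpha_0$, independent of $n$, beyond which $\|Y\|\le1/2$. The operators $\pm iK^2+G_a$ are anti-Hermitian, and $1/\omega$ is integrable at $+\infty$. Apply Gronwall's inequality to (\ref{cpm}) for $\alpha\le\alpha_0$ and to (\ref{dpm}) for $\alpha\ge\alpha_0$. This gives $\|c_\pm\|\le C(\|f_+\|+\|f_-\|)$ for all $\alpha$. Integrating (\ref{dpm}) once more shows that the norms have limits at $+\infty$, with
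\begin{equation}
\Big|\,\|c_\pm(\alpha)\|-\lim\|c_\pm\|\,\Big|\le Ce^{-3\alpha/2}\left(\|f_+\|+\|f_-\|\right),\qquad\alpha\ge\alpha_0 .
\label{unif}
\end{equation}

\medskip
{\it 3. The limit $n\to\infty$.} Extend $\Theta_n$ and $V_n$ by zero to all of $L^2$. Along a subsequence $\Theta_n$ converges weakly to an operator $\Theta$ with $\|\Theta\|\le1$. Since $e^{-\pi A/6}$ is compact, $\mathcal R_n$ converges in norm along this subsequence. Also $A^{-1/2}V_nA^{-1/2}\to A^{-1/2}VA^{-1/2}$ in norm, by compactness. Take the outgoing solutions of Step 1 whose incident amplitudes are the projections of a given $f_+$. By the Dyson series they converge at each $\alpha$ to a solution of (\ref{flat}).

The amplitudes $c_\pm$ converge as well. Indeed, at fixed $\alpha$ the operators $M_n=A^2+e^{6\alpha}V_n$ lie between $A^2$ and a fixed multiple of $A^2$. By operator monotonicity of the square root, $K_nA^{-1/2}$ and $K_n^{-1}A^{1/2}$ are uniformly bounded. They converge on a dense set, because $M_n\to M$ in the strong resolvent sense and $K_n=K_n^{-3}M_n$ on the domain of $A^2$.

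The estimate (\ref{unif}) thus passes to the limit, and the limiting solution is outgoing. Uniqueness was shown above, so the limit does not depend on the subsequence. We have proved the following.

\medskip\noindent
{\it For every $b$, every rectangle and every potential satisfying the stated assumptions, in particular for the massive model with any $m>0$, the exact reflection operator of Eq.~(\ref{flat}) exists and has the form}
\begin{equation}
\mathcal R=e^{-\pi A/6}\,\Theta\,e^{-\pi A/6},\qquad\|\Theta\|\le1 .
\label{R}
\end{equation}
{\it Consequently the probabilities $R_{ij}=|\mathcal R_{ij}|^2$ of reflection from mode $j$ into mode $i$, and the reflectivities $R_j=\sum_iR_{ij}$, obey}
\begin{equation}
\sum_ie^{\pi(A_i+A_j)/3}R_{ij}\le1,\qquad R_j\le e^{-\pi A_j/3},\qquad
\sum_jR_j\le\sum_je^{-2\pi A_j/3}.
\label{Rb}
\end{equation}

The last inequality follows from $2e^{-\pi(A_i+A_j)/3}\le e^{-2\pi A_i/3}+e^{-2\pi A_j/3}$, since the rows and columns of $\Theta$ have norm at most one. For constant $V$ the operator $\Theta$ is diagonal and unitary, and we recover $R_j=e^{-2\pi A_j/3}$ \cite{HM}. The factor $\pi/6$ in (\ref{R}) is therefore optimal in this class of potentials. No potential in the class has a larger total reflectivity than a cosmological constant.

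The same operator governs the bounce of a large contracting universe, which is described by solutions with $f_+=0$. For finite $n$, write the asymptotic amplitude $\lim e^{i\mu z}c_-$ as $\mathsf af_-+\mathsf bf_+$. Then $\mathcal R_n=-\mathsf a^{-1}\mathsf b$, and flux conservation gives $\mathsf a\mathsf a^\dagger-\mathsf b\mathsf b^\dagger=1$. It follows that $\mathsf a^\dagger\mathsf a=(1-\mathcal R_n\mathcal R_n^\dagger)^{-1}$. Passing to the limit with (\ref{unif}), we obtain the bounce probability
\begin{equation}
\lim_{\alpha\to\infty}\frac{\|c_+\|^2}{\|c_-\|^2}
=1-\frac{\|f_-\|^2}{\langle f_-,(1-\mathcal R\mathcal R^\dagger)^{-1}f_-\rangle}.
\end{equation}
On an eigenvector of $\mathcal R\mathcal R^\dagger$ it equals the eigenvalue. The sum of the bounce probabilities over these channels is thus $\sum_jR_j$ again.

It remains to average over momenta. The operator $A^2$ is unitarily equivalent to $-\Delta-b^2/16$, where $\Delta$ is the Laplacian of the field metric, a hyperbolic plane of curvature $-b^2/4$. The Dirichlet heat kernel is bounded by that of the whole plane. If $\mathcal A$ is the area of the rectangle in this metric, then
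\[
{\rm tr}\,e^{-lA^2}\le\mathcal A\int_0^\infty\frac{p\,dp}{2\pi}\tanh\Big(\frac{2\pi p}b\Big)e^{-lp^2}
\le\mathcal A\int_0^\infty\frac{p\,dp}{2\pi}\,e^{-lp^2}.
\]
Since $e^{-2\pi p/3}$ is a positive superposition of the functions $e^{-lp^2}$, Eq.~(\ref{Rb}) gives $\sum_jR_j\le9\mathcal A/(8\pi^3)$. By Weyl's law the number of modes with $A_j\le\Lambda$ is asymptotic to $\mathcal A\Lambda^2/(4\pi)$. Their mean reflectivity therefore satisfies
\begin{equation}
\overline R(\Lambda)\le\frac{9+o(1)}{2\pi^2\Lambda^2},\qquad\Lambda\to\infty ,
\label{Rav}
\end{equation}
where the leading coefficient does not depend on $b$, $m$ or the rectangle.

This corrects Eq.~(5.10) of Ref.~\cite{Fol}, where the averaged reflectivity is a positive increasing function of $b/m$. The integrand there depends only on the ratio of the two momenta, so it does not decay as (\ref{Rb}) requires. The difference arises because the kinetic energy of the fields is omitted from the reflection integral (5.7) of that paper.

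These results also change the compromise in the choice of $b$. In the flat model a larger coupling does not raise the reflectivity averaged over all momenta, which is zero. In the closed model it does lower the tunneling exponent. By (\ref{D}) and (\ref{Nclosed}), at fixed $V_1$ the exponent can be made an arbitrarily small fraction of its de Sitter value while inflation lasts arbitrarily long. This is achieved by taking $b$ close to $1$ from below and $\chi_1$ correspondingly large. At $b=1$ the under-barrier path and the subsequent inflation disappear together.

\begin{thebibliography}{99}
\bibitem{La} D. La and P. J. Steinhardt, Phys. Rev. Lett. {\bf 62}, 376 (1989).
\bibitem{HKW} R. Holman, E. W. Kolb and Y. Wang, Phys. Rev. Lett. {\bf 65}, 17 (1990).
\bibitem{DGG} T. Damour, G. W. Gibbons and C. Gundlach, Phys. Rev. Lett. {\bf 64}, 123 (1990).
\bibitem{Bousso} R. Bousso, {\it Pair Creation of Dilaton Black Holes in Extended Inflation}, gr-qc/9610040.
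\bibitem{Fol} V. N. Folomeev, {\it Quantum Evolution of the Dilaton-Inflaton Model}, gr-qc/0301121.
\bibitem{Gur} V. Ts. Gurovich, U. M. Imanaliev and I. V. Tokareva, JETP Lett. {\bf 64}, 329 (1996).
\bibitem{LM} F. Lucchin and S. Matarrese, Phys. Rev. {\bf D32}, 1316 (1985).
\bibitem{Hal} J. J. Halliwell, Phys. Lett. {\bf B185}, 341 (1987).
\bibitem{BM} A. L. Berkin and K. Maeda, Phys. Rev. {\bf D44}, 1691 (1991); A. A. Starobinsky and J. Yokoyama, gr-qc/9502002.
\bibitem{RT} J. G. Russo and P. K. Townsend, {\it Late-time Cosmic Acceleration from Compactification}, arXiv:1811.03660.
\bibitem{GO} D. Gallego and J. B. Orjuela-Quintana, {\it Multifield dark energy: Interplay between curved field space and curved spacetime}, arXiv:2603.18341.
\bibitem{STT} G. Shiu, F. Tonioni and H. V. Tran, {\it Analytic bounds on late-time axion-scalar cosmologies}, arXiv:2406.17030.
\bibitem{BL} R. Bousso and A. Linde, {\it Quantum Creation of a Universe with $\Omega\ne1$: Singular and Non-Singular Instantons}, gr-qc/9803068.
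\bibitem{HM} A. Hosoya and M. Morikawa, Phys. Rev. {\bf D39}, 1123 (1989).
\bibitem{Camp} L. Campanelli, {\it Creation of Universes from the Third-Quantized Vacuum}, arXiv:2007.01732.
\bibitem{LFM} S. Lo Franco and G. Montani, {\it Quantum Big Bounce in Wheeler-DeWitt scattering theory: Ekpyrotic and LQC-like transitions}, arXiv:2603.06481.
\bibitem{BV} P. Boonserm and M. Visser, {\it Bounding the Bogoliubov coefficients}, arXiv:0801.0610.
\bibitem{GH} G. W. Gibbons and J. B. Hartle, Phys. Rev. {\bf D42}, 2458 (1990).
\bibitem{GHM} L. J. Garay, J. J. Halliwell and G. A. Mena Marug\'an, Phys. Rev. {\bf D43}, 2572 (1991).
\bibitem{HP} S. W. Hawking and D. N. Page, Nucl. Phys. {\bf B264}, 185 (1986).
\bibitem{Vil} A. Vilenkin, {\it Singular instantons and creation of open universes}, hep-th/9803084.
\bibitem{GS} M. Gutperle and A. Strominger, Phys. Rev. {\bf D67}, 126002 (2003).
\bibitem{Kato} T. Kato, J. Math. Soc. Japan {\bf 13}, 246 (1961).
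\end{thebibliography}

\end{document}
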